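\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_\eps}
\newcommand{\w}{{\bf w}}
\newcommand{\z}{{\bf z}}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Shock formation in flux-saturated diffusion:\\ the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relativistic porous medium equation
$$
u_t=\dive\Big(\frac{u^m\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)
$$
in $\rn$, with $m>1$ and a positive continuous datum $u_0$ of mass $M$. There is an explicit constant $\kappa=\kappa(m,N)$ such that, if $\limsup_{|x|\to\infty}|x|^{N+\frac1{m-1}}u_0(x)<\kappa M$, the entropy solution develops shocks at arbitrarily large times and in every direction, however small and smooth $u_0$ is. The exponent and the constant are both optimal: above the threshold there are global smooth solutions. For nonlinear diffusion in transparent media, integrability of the datum already forces shocks.
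\end{abstract}

\section{Introduction}

Let $N\ge1$ and $m>1$. This paper concerns the Cauchy problem in $Q=(0,\infty)\times\rn$ for the \emph{relativistic porous medium equation}
\begin{equation}\label{R}
u_t=\dive\Big(\frac{u^m\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)
\end{equation}
and for its large-gradient limit, the equation of \emph{nonlinear diffusion in transparent media},
\begin{equation}\label{TM}
u_t=\dive\Big(u^m\frac{\nabla u}{|\nabla u|}\Big).
\end{equation}
We always assume that
\begin{equation}\label{data}
u_0\in C(\rn)\cap L^1(\rn)\cap L^\infty(\rn),\qquad u_0>0,\qquad M:=\int_{\rn}u_0 .
\end{equation}
Equation \eqref{R} goes back to Rosenau \cite{Ro}. It is well posed in the class of entropy solutions of Andreu, Caselles and Maz\'on \cite{ACM}, and the jumps of such solutions obey a Rankine--Hugoniot condition \cite{C11}; see \cite{survey} for a survey.

Where the gradient is large, \eqref{R} resembles the conservation law $u_t=(u^m)_x$. Where it is small, \eqref{R} resembles the porous medium equation, whose positive solutions are smooth. Which of the two prevails? Giacomelli, Moll and Petitta put this question of shock formation first among their reasons for studying the resolvent equation of \eqref{TM} in \cite{GMP1}, and again for studying \eqref{TM} itself in \cite{GMP3}. They found that solutions of the resolvent equations never jump \cite{GMP1}, so shocks can only come from the evolution.

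What is known is essentially one-dimensional. Bertsch and Dal Passo \cite{BDP} and Blanc \cite{Bl} analyzed hyperbolic phenomena, including the loss of continuity, for the related equations $u_t=(\varphi(u)\psi(u_x))_x$; see also \cite{CKR}. For \eqref{TM} with $N=1$, it is shown in \cite[\S8]{GMP3} that a jump may form in the bulk. For \eqref{R} there are simulations and formal arguments \cite{ACMSV}, \cite[\S4.2]{CCM}. We know of no criterion, in any dimension, which decides whether a positive solution of \eqref{R} develops a shock.

We show that the large time answer is governed by the tail of the datum. Let
\begin{equation}\label{kappa}
\alpha=N+\frac1{m-1},\qquad
\kappa=\frac1{I}\Big(\frac{2(m-1)^{m-2}}{m^m}\Big)^{\frac1{m-1}},\qquad
I=\int_{B_1}(1-|x|^2)^{\frac1{m-1}}\dd x .
\end{equation}
By a \emph{shock} we mean a jump set of positive $N$-dimensional measure in space-time, and not merely a blow-up of the gradient.

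\smallskip
(I) \emph{Below the threshold.} If $\limsup_{|x|\to\infty}|x|^\alpha u_0(x)<\kappa M$, the solution of \eqref{R} has shocks. They occur in every late time window $(T,(1+\delta)T)$ and in every direction (Theorem \ref{T-main}). No symmetry, size or steepness is required. For instance, every Gaussian datum produces shocks.

\smallskip
(II) \emph{Above the threshold.} If $u_0$ is radially nonincreasing and has a regular tail with $|x|^\alpha u_0(x)\to A>\kappa M$, the solution is smooth after a finite time (Theorem \ref{T-sharp}). Thus global smooth solutions exist for every $A>\kappa M$, and neither $\alpha$ nor $\kappa$ can be improved in (I).

\smallskip
(III) \emph{Transparent media.} For \eqref{TM} there is no threshold. For every datum \eqref{data}, solutions obtained by vanishing viscosity have shocks at arbitrarily large times (Theorem \ref{T-TM}).

\smallskip
We do not settle the case $A=\kappa M$, nor eventual smoothness above the threshold for nonradial data.

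A formal argument explains \eqref{kappa}. A planar wave which invades a constant state $a$ with speed $c$ carries the flux $c(u-a)$. The flux of a smooth solution is less than $u^m$. Hence the wave is smooth only if
\begin{equation}\label{cstar}
c<c_*a^{m-1},\qquad c_*:=\frac{m^m}{(m-1)^{m-1}}=mk_*^{m-1},\qquad k_*:=\frac m{m-1}.
\end{equation}
(Transitions between smooth and discontinuous waves were found in \cite{CCCSS} in the presence of a reaction term.) For large times, the bulk of the solution is close to a Barenblatt profile of radius $R(t)$. The tail has not yet moved, so the front meets the state $a=AR(t)^{-\alpha}$. One computes that $R'(t)>c_*a^{m-1}$ exactly when $A<\kappa M$.

The main step in making this rigorous is that $c_*a^{m-1}$ is a local \emph{speed limit} for all solutions without shocks (Theorem \ref{T-speed}). Such solutions are a priori only $BV$. They could be discontinuous on small sets, and corrugated level sets could carry more flux than planar ones. We exclude this by means of a second order estimate: the director field $\w=\nabla u/\sqrt{u^2+|\nabla u|^2}$ satisfies $\dive\w\in L^2_{loc}(Q)$, even across shocks (Lemma \ref{L-H}). It follows that a single jump point, at a single time, generates a shock. A strong maximum principle for the top level set of a blow-up then produces such a point whenever the speed limit is exceeded.

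Section \ref{S2} collects definitions and known facts. Section \ref{S3} contains the approximation scheme and the a priori estimates. The speed limit is proved in Section \ref{S4}. Sections \ref{S5}, \ref{S6} and \ref{S7} establish (I), (II) and (III), respectively.

\section{Preliminaries}\label{S2}

\subsection{Notation}
We follow \cite{AFP} for $BV$ functions. The symbols $\dive$, $\nabla$, $D_x$ refer to the space variables, and $\nabla u$ is the absolutely continuous part of $D_xu$. We write $J_u$ for the jump set in space-time and $T_a^b(s)=\max\{a,\min\{s,b\}\}$. For a nonnegative, nondecreasing Lipschitz function $q$ we set
$$
S_q(s)=\int_0^sq(k)\dd k,\qquad \Phi_q(s)=\int_0^sq'(k)k^m\dd k .
$$
Integrals without a domain are over $\rn$. Constants $C$ may change from line to line.

\subsection{Entropy solutions and shocks}

\begin{definition}\label{D-sol}
A nonnegative $u\in C([0,\infty);L^1(\rn))\cap L^\infty(Q)$ with $u(0)=u_0$ is an \emph{entropy solution} of \eqref{R} if $T_a^b(u)-a\in L^1_{loc}((0,\infty);BV(\rn))$ for $0<a<b$, if $u_t=\dive(u^m\w)$ in $\mathcal D'(Q)$ with $\w=\nabla u/\sqrt{u^2+|\nabla u|^2}$, and if
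\begin{equation}\label{entropy}
\partial_tS_q(u)-\dive(q(u)u^m\w)\le-\w\cdot\nabla\Phi_q(u)-|D_x^s\Phi_q(u)|\quad\text{in }\mathcal D'(Q)
\end{equation}
whenever $q$ is a product of two functions of the form $T_a^b-l$, $l\le a$. For \eqref{TM}, $\w$ is some field with $|\w|\le1$, and the right-hand side of \eqref{entropy} is $-|D_x\Phi_q(u)|$.
\end{definition}

Equation \eqref{R} has exactly one entropy solution for each nonnegative $u_0\in L^1\cap L^\infty$; see \cite{ACM} and \cite[\S2]{GMP2}. Under \eqref{data} we shall see that $u\in BV_{loc}(Q)$.

\begin{definition}
A function $u\in BV_{loc}(Q)$ \emph{has a shock} in an open set $O\subset Q$ if $\mathcal H^N(J_u\cap O)>0$.
\end{definition}

\subsection{Divergence-measure vector fields}
Let $O\subset Q$ be open, let $u\in BV_{loc}(O)\cap L^\infty(O)$, and let $|\w|\le1$ with $\dive\w\in L^2_{loc}(O)$. We apply the theory of \cite{Anz} to the space-time field $(0,\w)$. The distribution
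$$
(\w,Du):=\dive(u\w)-u\dive\w
$$
is a Radon measure, $|(\w,Du)|\le|D_xu|$, and its absolutely continuous part is $\w\cdot\nabla u$. If $u$ has no shock in $O$, then for $\Gamma\in C^1$
\begin{equation}\label{chain}
(\w,D\Gamma(u))=\Gamma'(u)(\w,Du),\qquad\partial_t\Gamma(u)=\Gamma'(u)u_t,
\end{equation}
where $u$ stands for the precise representative. See \cite[Lemma 2.3]{GMP1}, \cite{CDC} and \cite[Theorem 3.96]{AFP}.

\subsection{Barenblatt solutions}
Let $\beta=1/(N(m-1)+2)$ and $\mu=\alpha(m-1)=1/\beta-1$. The function
$$
\B(t,x)=\Big(\frac{(m-1)\beta}{2t}\big(R(t)^2-|x|^2\big)_+\Big)^{\frac1{m-1}},\qquad R(t)=R(1)t^\beta,
$$
solves $U_t=\frac1m\Delta U^m$. We fix $R(1)$ so that its mass is $M$. This means $M=I\,R^\alpha(\frac{m-1}2R')^{1/(m-1)}$, that is,
\begin{equation}\label{Rprime}
R'(t)=c_*\big(\kappa MR(t)^{-\alpha}\big)^{m-1}.
\end{equation}
By \cite{Pi}, $\B$ is the only nonnegative distributional solution on $(0,T)\times\rn$ which is integrable, is bounded away from $t=0$, and has initial trace $M\delta_0$.

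\section{Approximating problems}\label{S3}

We treat both equations at once. For $\eps\in(0,\frac12)$, let $\tau=1$ in the case \eqref{R} and $\tau=\eps$ in the case \eqref{TM}, and let $\nu=\eps^{2/\tau}$. To a smooth positive function $u$ we associate
$$
e=\sqrt{\tau^2u^2+|\nabla u|^2},\quad \w=\frac{\nabla u}e,\quad\sigma=\frac{\tau u}e,\quad H=\dive\w,\quad\z=u^m\w+\nu u^{m-1}\nabla u .
$$
Then $\sigma^2+|\w|^2=1$ and
$$
|\z|=u^m\psi_\eps(y),\qquad y=\frac{|\nabla u|}u,\qquad\psi_\eps(y)=\frac y{\sqrt{\tau^2+y^2}}+\nu y .
$$
The function $\psi_\eps$ is increasing and concave. Its limit as $\eps\to0$, for $y>0$, is $\psi(y)=y/\sqrt{1+y^2}$ for \eqref{R} and $\psi(y)=1$ for \eqref{TM}.

We choose $u_{0\eps}<L_0:=\|u_0\|_\infty+2$ such that $0\le u_{0\eps}-\eps\in C_c^\infty(\rn)$ and $u_{0\eps}-\eps\to u_0$ in $L^1$ and locally uniformly. If $u_0$ vanishes at infinity, we also require $u_0\le u_{0\eps}\le u_0+2\eps$. If $u_0$ is radially nonincreasing, we take $u_{0\eps}$ to be so too. The problem
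\begin{equation}\label{approx}
\partial_t\ue=\dive\z_\eps\quad\text{in }Q,\qquad\ue(0)=u_{0\eps}
\end{equation}
is uniformly parabolic in the range $\eps\le u\le L_0$. By classical theory \cite[Ch.~V]{LSU} it has a smooth solution in this range. The function $\ue-\eps$ decays rapidly at infinity and has constant mass, and the comparison and $L^1$-contraction principles hold.

The equation is invariant under $u\mapsto\lambda u(\lambda^{m-1}t,x)$. Comparison for $\lambda>1$ gives the B\'enilan--Crandall inequality \cite{BC}
\begin{equation}\label{BC}
\dive\z_\eps=\partial_t\ue\ge-\frac{\ue}{(m-1)t}.
\end{equation}
We often drop the index $\eps$ within proofs. For $v=\log u$, equation \eqref{approx} reads
\begin{equation}\label{logeq}
v_t=u^{m-1}\big(H+\nu\Delta v+my\psi_\eps(y)\big).
\end{equation}
If $\tau=1$, then $\psi_\eps(y)\le2y$ and $H+\nu\Delta v=\tr(\mathsf AD^2v)$ with $0\le\mathsf A\le2\,\mathrm{Id}$.

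\subsection{A priori estimates}

\begin{lemma}[First order estimates]\label{L-first}
On each compact subset of $[0,\infty)\times\rn$, $\ue$ is bounded below by a positive constant independent of small $\eps$. For $t>0$, $0\le\zeta\in C_c^\infty(\rn)$ and $q$ as in Section \ref{S2},
\begin{equation}\label{cacc}
\int\zeta|\nabla\Phi_q(\ue(t))|\le\int q(\ue)\ue^m|\nabla\zeta|+C_q\Big(1+\frac1t\Big)\int\zeta\ue+C_{q,\zeta}\,\nu .
\end{equation}
Moreover, for $r\le1$ and with $C$ locally bounded in $(t,x_0)\in Q$,
\begin{equation}\label{BVr}
\int_{B_r(x_0)}e_\eps(t)\le Cr^{N-1}+C\nu r^{N-2}.
\end{equation}
\end{lemma}

\begin{proof}
In a ball $B_\rho$ let $d=1-|x|^2/\rho^2$ and $\underline u=\delta\exp(-\Lambda t)\,d^{\tau}$, with $0<\delta<\min\{1,\inf_{B_\rho}u_0\}$. Its director field $\nabla d/\sqrt{d^2+|\nabla d|^2}$ is smooth on $\overline B_\rho$ and independent of $\eps$. Where $\underline u\ge\eps$ we have $d^2\ge\nu$, hence $\nu\Delta\log\underline u\ge-C$. By \eqref{logeq}, $\underline u$ is a strict subsolution there for some $\Lambda$ independent of $\eps$. Since $\ue\ge\eps$, we get $\ue\ge\underline u$.

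To obtain \eqref{cacc}, multiply \eqref{BC} by $q(u)\zeta$ and use $\z\cdot\nabla u\ge u^m(|\nabla u|-u)$. The term $\nu q(u)u^{m-1}\nabla u\cdot\nabla\zeta$ is integrated by parts once more. The choice $q(s)=s$ and the lower bound give \eqref{BVr}.
\end{proof}

The next estimate is reminiscent of the dissipation of area along mean curvature flow.

\begin{lemma}[Second order estimate]\label{L-H}
The solution of \eqref{approx} satisfies
\begin{equation}\label{bochner}
e_t+\frac{u^mH^2}N\le\partial_{ij}(u^mw_iw_j)+\dive\big((m\tau\sigma-H)u^m\w\big)+\nu\Delta(u^{m-1}e)+\frac ut .
\end{equation}
Consequently, for $r\le\frac14\min\{1,t_0\}$ and with $C$ locally bounded in $(t_0,x_0)\in Q$,
\begin{equation}\label{Hr}
\limsup_{\eps\to0}\int_{t_0-r}^{t_0+r}\int_{B_r(x_0)}H_\eps^2\le Cr^{N-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Lf=m\tau\sigma f+\w\cdot\nabla f$. Since $e_t=\tau\sigma u_t+\w\cdot\nabla u_t$, \eqref{BC} gives
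$$
e_t=\mathcal Lu_t-(m-1)\tau\sigma u_t\le\mathcal Lu_t+u/t .
$$
Write $u_t=\dive Y+\frac\nu m\Delta u^m$ with $Y=u^m\w$. For the unit vector $n=(\sigma,\w)$ we have $u^{m-1}e\,n=(\tau u^m,\frac1m\nabla u^m)$. Therefore
$$
\mathcal L\big(\tfrac1m\Delta u^m\big)=n\cdot\Delta(u^{m-1}e\,n)=\Delta(u^{m-1}e)-u^{m-1}e|\nabla n|^2\le\Delta(u^{m-1}e).
$$
For the other term we use the identity
$$
\partial_{ij}(w_iY_j)=\w\cdot\nabla\dive Y+\dive(HY)+\partial_iY_j\,\partial_jw_i .
$$
Since $\nabla u=e\w$, $w_i\partial_jw_i=-\sigma\partial_j\sigma$ and $e\sigma=\tau u$,
$$
\partial_iY_j\,\partial_jw_i=u^m\tr\big((D\w)^2\big)-m\tau Y\cdot\nabla\sigma .
$$
Hence
$$
\mathcal L(\dive Y)=\partial_{ij}(w_iY_j)+\dive\big((m\tau\sigma-H)Y\big)-u^m\tr\big((D\w)^2\big).
$$
The matrix $D\w$ is the product of a positive definite symmetric matrix and $D^2\log u$. Its eigenvalues are thus real, so $\tr((D\w)^2)\ge H^2/N$. This proves \eqref{bochner}.

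Multiply \eqref{bochner} by $\zeta^2$, where $\zeta$ is a space-time cut-off at scale $r$, and move all derivatives onto $\zeta^2$. The term $2u^m|H|\zeta|\nabla\zeta|$ is absorbed by Young's inequality. By \eqref{BVr}, all remaining terms are at most $Cr^{N-1}+o(1)$ as $\eps\to0$. The lower bound on $\ue$ gives \eqref{Hr}.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}\label{L-limit}
Along a sequence $\eps\to0$, we have $\ue-\eps\to u$ in $C([0,T];L^1(\rn))$ for all $T$, $\w_\eps\overset*\rightharpoonup\w$ in $L^\infty$, and $H_\eps\rightharpoonup H=\dive\w$ in $L^2_{loc}(Q)$. The limit $u$ belongs to $BV_{loc}(Q)$, has mass $M$, and is an entropy solution. For nondecreasing Lipschitz $\Gamma$,
\begin{equation}\label{calib}
(\w,D\Gamma(u))\ge|D_x\Gamma(u)|-C_\Gamma\,\mathcal L^{N+1}.
\end{equation}
\end{lemma}

\begin{proof}
Contraction in $L^1$ controls spatial translates of $\ue(t)$ uniformly, and $\partial_t\ue$ is bounded in $L^\infty(0,\infty;W^{-2,\infty})$. So $\ue$ is precompact in $C([0,T];L^1_{loc})$. Any limit satisfies $\int u(t)\le M$ and $u_t=\dive(u^m\w)$. As $|u^m\w|\le Cu$, mass is conserved, and this upgrades the convergence to $C([0,T];L^1)$. By \eqref{BC}, $u_t$ is a Radon measure, and with \eqref{BVr} this gives $u\in BV_{loc}(Q)$. The $BV$ condition in Definition \ref{D-sol} follows from \eqref{cacc}, letting $\eps\to0$ and then $\zeta\uparrow1$.

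By Lemma \ref{L-H} we may assume $H_\eps\rightharpoonup H$. Therefore, in $\mathcal D'(Q)$,
\begin{equation}\label{pairconv}
\w_\eps\cdot\nabla\Gamma(\ue)=\dive(\Gamma(\ue)\w_\eps)-\Gamma(\ue)H_\eps\to(\w,D\Gamma(u)).
\end{equation}
Since $\w_\eps\cdot\nabla\ue\ge|\nabla\ue|-\tau\ue$, lower semicontinuity gives \eqref{calib}, with $C_\Gamma=0$ in the case \eqref{TM}.

In the case \eqref{R}, let $\sigma$ be a weak$^*$ limit of $\sigma_\eps$, so that $\sigma^2+|\w|^2\le1$. Pass to the limit in $e_\eps=\sigma_\eps\ue+\w_\eps\cdot\nabla\ue$ and take absolutely continuous parts. This gives $\sqrt{u^2+|\nabla u|^2}\le\sigma u+\w\cdot\nabla u$, which forces $\w=\nabla u/\sqrt{u^2+|\nabla u|^2}$.

Finally, $\partial_tS_q(\ue)-\dive(q(\ue)\z_\eps)\le-\w_\eps\cdot\nabla\Phi_q(\ue)$. By \eqref{pairconv} and \eqref{calib} with $\Gamma=\Phi_q$, this yields \eqref{entropy}.
\end{proof}

From now on $u$ is this limit, and $\eps$ runs along the chosen sequence. For \eqref{R}, $u$ is the unique entropy solution. Estimates \eqref{BC}, \eqref{cacc}, \eqref{BVr} and \eqref{Hr} pass to $u$.

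\begin{remark}
The equation may now be written as
\begin{equation}\label{nondiv}
u_t=u^mH+(\w,Du^m).
\end{equation}
So the jump part of $u_t$ is controlled by that of $D_xu$. By slicing \cite[\S3.11]{AFP}, $u$ has a shock in $O$ if and only if, for a set of times of positive measure, $u(t)$ jumps on a subset of the section of $O$ with positive $\mathcal H^{N-1}$ measure.
\end{remark}

\subsection{Pointwise bounds}
By \eqref{BC}, $\ue(t)$ is an elliptic subsolution at each fixed time. Stampacchia's truncation method therefore applies.

\begin{lemma}\label{L-sup}
Let $D$ be a ball or $\rn$, and let $t,\theta>0$ and $\eps<\delta\le L$. Let $\Psi\ge\delta$ be Lipschitz with $|\nabla\Psi|\le\theta L$. If $\ue(t)\le L$ in $D$ and $\ue(t)\le\Psi$ on $\partial D$, then, with $C=C(m,N)$,
\begin{equation}\label{sup}
\sup_D(\ue(t)-\Psi)\le CL\Big(\frac L\delta\Big)^m\Big(\theta+\frac{L^{1-m}}{t\,\psi_\eps(\theta)}\Big)\,\big|D\cap\{\ue(t)\ge\Psi\}\big|^{1/N}.
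\end{equation}
\end{lemma}

\begin{proof}
For $k\ge0$ let $A_k=D\cap\{u>\Psi+k\}$, a bounded set. Let $\omega=u^m\psi_\eps(\theta L/u)$. By monotonicity and concavity, $\delta^m\psi_\eps(\theta)\le\omega\le L^m\psi_\eps(\theta)$ on $A_k$. Testing \eqref{BC} with $(u-\Psi-k)_+$ gives
$$
\int_{A_k}\omega(|\nabla u|-\theta L)\le\int_{A_k}|\z|(|\nabla u|-\theta L)\le\int_{A_k}\z\cdot\nabla(u-\Psi)\le\frac{L^2|A_k|}{(m-1)t}.
$$
Hence $\int_{A_k}|\nabla(u-\Psi)|\le K|A_k|$, where $K$ has the form of the coefficient in \eqref{sup}. By Sobolev's inequality, $f(k)=\int_D(u-\Psi-k)_+$ satisfies $f\le CK|A_k|^{1+1/N}=CK(-f')^{1+1/N}$. Integrating, $f(k)=0$ for $k\ge CK|A_0|^{1/N}$.
\end{proof}

For $(t,x)\in Q$ we define $u^*(t,x)=\lim_{r\to0}\operatorname{ess\,sup}_{B_r(x)}u(t)$.

\begin{lemma}\label{L-star}
(i) We have $u^*(t_0,x_0)=\limsup\ue(t,x)$ as $(\eps,t,x)\to(0,t_0,x_0)$. In particular, $u^*$ is upper semicontinuous in $Q$.

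(ii) If $L\ge\|u(t)\|_\infty$, then \eqref{sup} holds for $D=\rn$ with $u$ and $\psi$ in place of $\ue$ and $\psi_\eps$, and with $\sup(u^*(t,\cdot)-\Psi)$ on the left.

(iii) Let $O=\{t_0\le t\le t_1,\ x\in\overline{D(t)}\}\subset Q$, where $D(t)$ is a ball or an annulus with radii affine in $t$. Let $\bar u\in C^2(O)$ be a positive strict supersolution in $O$, with $\nabla\bar u\ne0$ in the case \eqref{TM}. If $u^*<\bar u$ on the parabolic boundary of $O$, then $u(t)\le\bar u(t)$ a.e.\ in $D(t)$ for all $t\in[t_0,t_1]$.
\end{lemma}

\begin{proof}
(i) The inequality $\le$ follows from $L^1$ convergence. Given $\eta>0$, take a Lipschitz $\Psi\ge u(t_0)+\eta$ which equals $u^*(t_0,x_0)+2\eta$ near $x_0$. Then $|\{\ue(t)\ge\Psi\}|\to0$ as $(\eps,t)\to(0,t_0)$. Inequality \eqref{sup} with $L=L_0$ gives the reverse bound.

(ii) In the same way, constant functions $\Psi$ give $\limsup_\eps\|\ue(t)\|_\infty\le\|u(t)\|_\infty$. Now let $\eps\to0$ in \eqref{sup}.

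(iii) For small $\eps$, $\bar u$ is a strict supersolution of \eqref{approx} in $O$. By (i) and compactness, $\ue<\bar u$ on the parabolic boundary. Hence $\ue\le\bar u$ in $O$.
\end{proof}

\section{Solutions without shocks}\label{S4}

This section is devoted to the speed limit. The constants $c_*$ and $k_*$ are those of \eqref{cstar}.

\begin{theorem}\label{T-speed}
Let $u$ solve \eqref{R}, and let $a>0$ and $c>c_*a^{m-1}$. There is $r_0$, depending only on $m$, $N$ and $ca^{1-m}$, with the following property. Let $0<t_0<t_1$ and $\rho(t)=r-c(t-t_0)$, with $\rho(t_1)>r_0$. If $u(t_0)\le a$ in $B_r(x_0)$ and $u$ has no shock in $(t_0,t_1)\times B_r(x_0)$, then
$$
u(t)\le k_*a\quad\text{a.e.\ in }B_{\rho(t)}(x_0),\qquad t_0\le t\le t_1 .
$$
\end{theorem}

The proof rests on two lemmas, valid for both \eqref{R} and \eqref{TM}. In both we fix $(t_0,x_0)\in Q$ and assume that
\begin{equation}\label{noshock}
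u\text{ has no shock in }(t_0,t_0+\bar r)\times B_{\bar r}(x_0)\text{ for some }\bar r>0 .
\end{equation}

\subsection{A jump point generates a shock}

\begin{lemma}\label{L-gap}
Assume \eqref{noshock} and let $0<k_1<k_2$. Let $V_0=k_1$ on $\{x_N>0\}$ and $V_0=k_2$ on $\{x_N<0\}$. There are no sequences $x_j\to x_0$ and $r_j\to0$ such that $T_{k_1}^{k_2}(u(t_0,x_j+r_j\,\cdot))\to V_0$ in $L^1(B_1)$.
\end{lemma}

\begin{proof}
Suppose there are. Let $u_j$ and $\w_j$ denote $u$ and $\w$ evaluated at $(t_0+r_jt,x_j+r_jx)$, and let $H_j=\dive\w_j$. By \eqref{Hr}, the functions $h_j(t)=\|H_j(t)\|_{L^2(B_1)}$ are bounded in $L^2(0,1)$. We may assume $h_j\rightharpoonup h$ in $L^2(0,1)$.

The measure $\partial_tu_j+Cr_j$ is nonnegative by \eqref{BC}, and $\partial_tu_j$ is the divergence of a bounded field. Testing with a cut-off gives $\|u_j(t)-u_j(0)\|_{L^1(B_1)}\le Ct$. Thus
\begin{equation}\label{close}
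\|T_{k_1}^{k_2}(u_j(t))-V_0\|_{L^1(B_1)}\le Ct+\delta_j,\qquad\delta_j\to0 .
\end{equation}

Fix a nonzero function $0\le\eta\in C_c^\infty((k_1,k_2))$, and let $\Gamma'(s)=m(m-1)s^{m-2}\eta(s)$. Since $m>1$, $\Gamma$ is nondecreasing and $\Gamma(k_1)<\Gamma(k_2)$. By \eqref{nondiv} and \eqref{chain}, in $(0,1)\times B_1$,
$$
\partial_t\eta(u_j)+(\w_j,D\Gamma(u_j))=\dive\big(mu_j^{m-1}\eta(u_j)\w_j\big)+\big(u_j^m\eta'(u_j)-mu_j^{m-1}\eta(u_j)\big)H_j .
$$
The functions $\eta(u_j(t))$ and $\eta'(u_j(t))$ vanish in $B_1$ outside a set of measure $C(t+\delta_j)$, by \eqref{close}. Test the identity on $(0,t)$ with $0\le\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Using \eqref{calib} we get
$$
\int_0^t|D\Gamma(u_j(s))|(B_{1/2})\dd s\le C(r_j+\delta_j+t^2)+C\int_0^t(s+\delta_j)^{1/2}h_j(s)\dd s .
$$
By \eqref{close} and Poincar\'e's inequality, the integrand on the left is at least some $c_1>0$ for small $s$ and large $j$. Letting $j\to\infty$, we obtain $c_1t\le Ct^2+Ct\|h\|_{L^2(0,t)}$. This is false for small $t$.
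\end{proof}

\subsection{One-sided continuity}

\begin{lemma}\label{L-cliff}
Assume \eqref{noshock}. If $u(t_0)\le k$ a.e.\ in a ball whose boundary contains $x_0$, then $u^*(t_0,x_0)\le k$.
\end{lemma}

\begin{proof}
Suppose that $b:=u^*(t_0,x_0)>k$. We may assume that the inner normal of the ball at $x_0$ is the $N$-th coordinate vector. By \eqref{BVr}, along some sequence $r_j\to0$, $u(t_0,x_0+r_j\,\cdot)\to V$ in $L^1_{loc}(\rn)$. Here $V\le b$, and $V\le k$ on $\{x_N>0\}$. We study the top level set $E=\{V=b\}\subset\{x_N\le0\}$.

\smallskip
\emph{Step 1: $E$ has positive density at $0$.} Let $\eta\in(0,b/2)$. By Lemma \ref{L-star}(i), $\ue(t_0)\le b+\eta$ on $\overline B_r(x_0)$ for small $r$ and $\eps$. Apply Lemma \ref{L-sup} in this ball with $\Psi=b-\eta+2\eta|x-x_0|/r$, $L=2b$ and $\delta=b/2$, and let $\eps\to0$. We obtain
$$
\eta\le C\Big(\frac\eta r+\frac{b^{2-m}}{t_0}\Big)\big|B_r(x_0)\cap\{u(t_0)\ge b-\eta\}\big|^{1/N},\qquad C=C(m,N).
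$$
Taking $r=\rho r_j\to0$ gives $|B_\rho\cap\{V\ge b-\eta\}|\ge(\rho/C)^N$. Letting $\eta\to0$, we get $|B_\rho\cap E|\ge(\rho/C)^N$ for all $\rho>0$.

\smallskip
\emph{Step 2: $E$ is a subsolution for the perimeter.} Rescaling \eqref{cacc}, we find $\int\zeta\dd|D\Phi_q(V)|\le\int q(V)V^m|\nabla\zeta|$. Take $q(s)=(s-b+\eta)_+/\eta$ and let $\eta\to0$. Both $\Phi_q(V)$ and $q(V)V^m$ tend to $b^m\chi_E$, so
\begin{equation}\label{submin}
\int\zeta\dd|D\chi_E|\le\int_E|\nabla\zeta|\qquad\text{for all }0\le\zeta\in C_c^1(\rn).
\end{equation}
In particular, for any $\bar x$, the function $\mathcal V(\rho)=|E\cap B_\rho(\bar x)|$ satisfies $\mathrm{Per}(E\cap B_\rho(\bar x))\le2\mathcal V'(\rho)$ a.e. By the isoperimetric inequality, either $\mathcal V(\rho)=0$ for some $\rho>0$, or $E$ has positive lower density at $\bar x$.

\smallskip
\emph{Step 3: $E$ has positive lower density at every point of $\{x_N=0\}$.} For $N=1$ this is Step 1. Let $N\ge2$, and suppose that $|E\cap B_{2\rho}(\bar x)|=0$ for some $\bar x=(\bar x',0)$. Then $|\bar x'|\ge2\rho$. We use a barrier of Hopf type. Let
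$$
g(x')=\exp(-\Lambda|x'-\bar x'|^2)-\exp(-4\Lambda|\bar x'|^2),\qquad f=x_N+\delta g(x'),\qquad X=\frac{\nabla f}{|\nabla f|}.
$$
For $\Lambda$ large and then $\delta\le\rho$ small, $\dive X=\delta\Delta g+O(\delta^2)>0$ where $\rho\le|x'-\bar x'|\le2|\bar x'|$. Up to a null set, $E\cap\{f>0\}$ lies in this region.

The set $\{f\ge0,\ x_N\le0\}$ is compact, so we may use $\zeta=f_+^2$ in \eqref{submin}. This gives
$$
\int_E\dive(\zeta X)\le\int\zeta\dd|D\chi_E|\le\int_E|\nabla\zeta|=\int_EX\cdot\nabla\zeta .
$$
Hence $\int_E\zeta\dive X\le0$, and $|E\cap\{f>0\}|=0$. Since $f(0)>0$, this contradicts Step 1.

\smallskip
\emph{Step 4.} By \eqref{submin}, $E$ has locally finite perimeter. Its density is therefore $0$, $\frac12$ or $1$ at $\mathcal H^{N-1}$-a.e.\ point \cite[Theorem 3.61]{AFP}. As $E\subset\{x_N\le0\}$, Step 3 provides a point $\bar x\in\{x_N=0\}$ of density $\frac12$. Then $T_k^b(V(\bar x+\rho\,\cdot))\to V_0$ in $L^1(B_1)$ as $\rho\to0$, with $k_1=k$ and $k_2=b$. A diagonal sequence contradicts Lemma \ref{L-gap}.
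\end{proof}

\subsection{Comparison with the critical wave}

\begin{proof}[Proof of Theorem \ref{T-speed}]
By scaling and translation, let $a=1$ and $x_0=0$. Decreasing $r$ slightly, we may assume that there is no shock in a slightly wider cylinder. Fix $k^*>k_*$ with $m(k^*)^{m-1}<c$, and let
$$
Z(k)=c_*(k-1)\ \text{ on }[1,k_*],\qquad Z(k)=k^m\ \text{ on }[k_*,k^*].
$$
The line is tangent to $k^m$ at $k_*$. So $Z\in C^1$, $Z'\le m(k^*)^{m-1}$, and $Z/k^m\le1$ is nondecreasing. For $\theta\in[\frac12,1)$ define $y_\theta$ and $U_\theta:(-\infty,0]\to(1,k^*]$ by
$$
k^m\psi(y_\theta(k))=\theta Z(k),\qquad U_\theta'=U_\theta\,y_\theta(U_\theta),\qquad U_\theta(0)=k^* .
$$
Then $y_\theta'\ge0$, $U_\theta\in C^2$ and $U_\theta(-\infty)=1$. For $\xi<0$, $U_\theta(\xi)$ is strictly decreasing in $\theta$. Since $y_\theta\to\infty$ on $[k_*,k^*]$ as $\theta\to1$,
\begin{equation}\label{Ulim}
\lim_{\theta\to1}U_\theta(\xi)\le k_*\qquad\text{for all }\xi<0 .
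\end{equation}
As $U_\theta\le U_{1/2}$, we can take $r_0$ so large that $y_\theta(U_\theta(\xi))\le1$ for all $\xi\le-r_0/2$ and all $\theta$.

Let $d$ be a smooth convex radial function with $d(x)=|x|$ for $|x|\ge r_0/2$ and $\Delta d\le C/r_0$. Its radial derivative $d'$ lies in $[0,1]$. Set $\bar u_\theta=U_\theta(d(x)-\rho(t))$. Writing $k=\bar u_\theta$ and $y=y_\theta(k)$, the flux of $\bar u_\theta$ is $k^m\psi(d'y)x/|x|$. Its divergence is at most
$$
U_\theta'\big[d'mk^{m-1}\psi(d'y)+k^m(d')^2\psi'(d'y)\,y_\theta'\big]+k^my\,\Delta d .
$$
Where $d'<1$ we have $y\le1$, and $s\mapsto s^2\psi'(s)$ increases on $[0,1]$. So the bracket is at most $(k^m\psi(y_\theta))'=\theta Z'$. Since $k^my=k^{m-1}U_\theta'$, the divergence is at most
$$
(k^*)^{m-1}(m+C/r_0)\,U_\theta'<c\,U_\theta'=\partial_t\bar u_\theta
$$
if $r_0$ is large. Thus $\bar u_\theta$ is a strict supersolution in $\{|x|\le\rho(t)\}$.

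Let $\bar t\le t_1$ be the largest time such that $u(t)\le\bar u_\theta(t)$ a.e.\ in $B_{\rho(t)}$ for all $\theta$ and all $t\in[t_0,\bar t]$. Suppose $\bar t<t_1$. In the open ball $B_{\rho(\bar t)}$ we have $u^*(\bar t,\cdot)<\bar u_\theta(\bar t,\cdot)$ for every $\theta$, and $u(\bar t)\le k_*$ by \eqref{Ulim}. Lemma \ref{L-cliff} gives $u^*(\bar t,\cdot)\le k_*$ on $\partial B_{\rho(\bar t)}$.

By upper semicontinuity there is $h>0$, independent of $\theta$, such that $u^*<k^*=\bar u_\theta$ on $\partial B_{\rho(t)}$ for $\bar t\le t\le\bar t+h$. Lemma \ref{L-star}(iii) then contradicts the maximality of $\bar t$. Hence $\bar t=t_1$, and \eqref{Ulim} concludes the proof.
\end{proof}

\section{Formation of shocks}\label{S5}

We can now state our principal theorem.

\begin{theorem}\label{T-main}
Let $u$ be the entropy solution of \eqref{R} with datum \eqref{data}, and assume that
$$
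A:=\limsup_{|x|\to\infty}|x|^\alpha u_0(x)<\kappa M .
$$
For every $\delta\in(0,1)$ there is $T_\delta$ such that, whenever $T\ge T_\delta$ and $|x_0|=R(T)$, $u$ has a shock in
$$
(T,(1+\delta)T)\times B_{\delta R(T)}(x_0).
$$
\end{theorem}

To apply the speed limit, we need to locate the front and to estimate the solution ahead of it.

\subsection{The bulk}
We use the rescaling method of \cite{FK}. For the convergence of flux-saturated equations to the porous medium equation with fixed data, see \cite{C15}.

\begin{lemma}\label{L-bulk}
As $t\to\infty$, $\|u(t)-\B(t)\|_1\to0$ and $\sup_{|x|\ge R(t)}u^*(t,x)=o(t^{-N\beta})$.
\end{lemma}

\begin{proof}
Let $L=\|\ue(t)\|_\infty$. If $L\ge4\eps$ and $tL^{m-1}\ge1$, use \eqref{sup} with $\Psi=L/2$ and $\theta=(tL^{m-1})^{-1/2}$. This gives $1\le C(tL^{m-1})^{-1/2}L^{-1/N}$. Since also $L\le L_0$, in all cases
\begin{equation}\label{decay}
\ue\le Ct^{-N\beta}+4\eps .
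\end{equation}

Let $\lambda\to\infty$ and $\eps\le\lambda^{-N-1}$. For $0<t<2$ set $U(t,x)=\lambda^N\ue(\lambda^{1/\beta}t,\lambda x)$ and $\eps'=\lambda^N\eps$. Then $\eps'\le U\le Ct^{-N\beta}$, $U$ satisfies \eqref{BC}, and
$$
U_t=\dive\mathbf Z,\qquad\mathbf Z=(\sigma+\nu)U^{m-1}\nabla U,\qquad\sigma=\Big(1+\frac{|\nabla U|^2}{\lambda^2U^2}\Big)^{-1/2}.
$$
Let $G=(\sigma+\nu)U^{2m-3}|\nabla U|^2$, so that $|\mathbf Z|^2\le2UG$. Test \eqref{BC} with $U^{m-1}-\eps'^{\,m-1}$. Since $U(U^{m-1}-\eps'^{\,m-1})\le mU^{m-1}(U-\eps')$, we get $\int G(t)\le Ct^{2\beta-2}$. Hence, on any fixed ball $B$ and for large $\lambda$,
\begin{equation}\label{fluxbound}
\int_B|\mathbf Z(t)|\le Ct^{\beta-1},\qquad C\text{ independent of }B .
\end{equation}

We also have $(1-\sigma)|\nabla U|\le\sigma|\nabla U|^2/(\lambda U)$. So for $\delta>0$, locally uniformly in $t>0$,
$$
\int_{\{U>\delta\}}(1-\sigma)|\nabla U|\le\frac{C_\delta}\lambda,\qquad\int_{\{U>\delta\}}|\nabla U|\le C_\delta,\qquad\int_{\{U\le\delta\}}|\mathbf Z|^2\le C\delta .
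$$
The second bound and \eqref{fluxbound} make $U$ precompact in $C_{loc}((0,2);L^1_{loc})$. The three bounds together show that $\mathbf Z-\frac1m\nabla U^m\to0$ in distributions. Any limit $U_\infty$ therefore solves the porous medium equation.

By \eqref{fluxbound}, $|\int U_\infty(t)\zeta-M\zeta(0)|\le Ct^\beta\|\nabla\zeta\|_\infty$ for $\zeta\in C_c^\infty$. So $U_\infty$ has mass $M$ and initial trace $M\delta_0$, and $U_\infty=\B$. Since $\eps$ may be taken arbitrarily small for each $\lambda$, we get $\lambda^Nu(\lambda^{1/\beta},\lambda\,\cdot)\to\B(1)$ in $L^1_{loc}$. The masses agree, so the convergence holds in $L^1$.

For the second claim, apply Lemma \ref{L-star}(ii) with $L=Ct^{-N\beta}$, $\Psi=L\big(2\eta+K(1-|x|/R(t))_+\big)$ and $\theta=K/R(t)$. Here $K=K(\eta)$ is chosen so that $\Psi\ge\B+\eta L$. Then $|\{u(t)\ge\Psi\}|=o(R^N)$ and $\theta+L^{1-m}/(t\psi(\theta))\le C_\eta/R$. Hence $u^*\le\Psi+o(L)$, and $\eta>0$ is arbitrary.
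\end{proof}

\subsection{The tail}
For $\delta>0$ let $\Omega_\delta=\{(t,x)\in Q:\ |x|\ge(1+\delta)R(t)\}$.

\begin{lemma}\label{L-tail}
If $A=\limsup_{|x|\to\infty}|x|^\alpha u_0(x)<\infty$, then $u^*(t,x)\le(A+o(1))|x|^{-\alpha}$ as $|x|\to\infty$, uniformly in $\Omega_\delta$.
\end{lemma}

\begin{proof}
Let $r=|x|$. By \eqref{logeq}, if $p(t,r)>0$ is convex and decreasing in $r$, then $p^{1/(m-1)}$ is a strict supersolution of \eqref{approx} provided that
\begin{equation}\label{psuper}
p_t>2p\,p_{rr}+\tfrac{2m}{m-1}\,p_r^2 .
\end{equation}
Fix $A^{m-1}<\Lambda_0<\Lambda_1$ and $\eta\in(0,1)$. With constants $C_1$, $1\le b\le K\le r_1$ and $\gamma>0$ to be chosen, let
$$
\ell=K+\eta(1+t)^\beta,\qquad\theta=\frac\ell{1+t},\qquad\rho=r_1+R(1+t)+\ell+C_1\int_0^t\theta .
$$
In the region $r\ge\rho-\ell$ define $p=p_1+p_2+\gamma$, where
$$
p_1=\theta b\,f\Big(\frac{\rho-r}b\Big),\quad f(\xi)=\log(1+\exp\xi),\qquad p_2=\big(\Lambda_1-(\Lambda_1-\Lambda_0)(1+t)^{-\beta/2}\big)r^{-\mu}.
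$$
One has $0<f''\le f'\le1$, $ff''\le f'$ and $f\le2(1+\xi_+)f'$. Thus $p_1\le4\theta\ell f'$ in our region. Since $\theta'\ge-\theta/(1+t)$, writing $R'=R'(1+t)$ we have, for some $c_1>0$,
$$
p_t\ge\theta f'\big(R'+(C_1-4)\theta\big)+c_1(1+t)^{-1-\beta/2}p_2 .
$$
In the same region $p_2\le CR'$, $\ell\le Cr$ and $r^{-\mu-2}\le Cr_1^{-1/2}(1+t)^{-1-\beta/2}$. Therefore
\begin{gather*}
p_1p_{1,rr}+p_{1,r}^2\le2\theta^2f',\qquad
(p_2+\gamma)p_{1,rr}+p_1p_{2,rr}\le C\theta f'\,\frac{R'+\gamma}b,\\
(p_2+\gamma)p_{2,rr}+p_{2,r}^2\le Cp_2\big(r_1^{-1/2}(1+t)^{-1-\beta/2}+\gamma\big).
\end{gather*}
The constants $C$ and $c_1$ do not depend on $C_1,b,K,r_1,\gamma$. So if $C_1=C_1(m)$, $b$ and $r_1$ are large, \eqref{psuper} holds on any interval $[0,T]$ for all $\gamma\le\gamma(T)$.

On $r=\rho-\ell\ge R(t)$ we have $p\ge\theta\ell=\ell^2/(1+t)$. By Lemma \ref{L-bulk}, $(u^*)^{m-1}=o(t^{2\beta-1})$ on $\{r\ge R(t)\}$. We can thus fix $K$, independently of $r_1$, so that on this boundary $p>(u^*)^{m-1}$ for $t\ge1$ and $p>L_0^{m-1}$ for $t\le1$. Then we fix $r_1$, so large that also $u_0^{m-1}\le\Lambda_0r^{-\mu}$ for $r\ge r_1$.

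For small $\eps$ we now have $\ue^{m-1}<p$ at $t=0$, at infinity, and, by Lemma \ref{L-star}(i), on the lateral boundary up to time $T$. Hence $\ue^{m-1}\le p$. Letting $\eps\to0$, $\gamma\to0$ and $T\to\infty$,
$$
(u^*)^{m-1}\le\Lambda_1r^{-\mu}+\theta b\exp\big((\rho-r)/b\big)\qquad\text{for }r\ge\rho(t).
$$
Finally, $\theta$ is bounded and $\rho\le(1+C\eta)R(t)+C_\eta$. If $\eta$ is small in terms of $\delta$, the last term is exponentially small in $r$ on $\Omega_\delta$. As $\Lambda_1>A^{m-1}$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Fix $A'\in(A,\kappa M)$ and $\gamma$ with $(A'/\kappa M)^{m-1}<\gamma<1$. Choose $h,\eta\in(0,\delta/8)$ such that
\begin{equation}\label{heta}
(1+h)^\beta>1+\gamma\beta h+3\eta .
\end{equation}
Let $R=R(T)$, $a=A'R^{-\alpha}$, $c=\gamma R'(T)$ and $t_1=(1+h)T$. By \eqref{Rprime}, $ca^{1-m}$ is a constant larger than $c_*$.

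Let $B$ be the ball with center $(1+\eta+\delta/4)x_0$ and radius $\delta R/4$. It lies in $B_{\delta R}(x_0)$ and outside $B_{(1+\eta)R}$. By Lemma \ref{L-tail}, $u(T)\le a$ in $B$ for large $T$.

Suppose that $u$ has no shock in $(T,t_1)\times B$. We have $c(t_1-T)=\gamma\beta hR\le\delta R/8$, so Theorem \ref{T-speed} applies for large $T$. In particular, $u(t_1)\le k_*a$ in the ball $B'$ with center $(1+\gamma\beta h+2\eta)x_0$ and radius $\eta R$. Thus $\int_{B'}u(t_1)\le CR^{N-\alpha}$, which tends to $0$.

By \eqref{heta}, $B'\subset B_{R(t_1)}$. So $\int_{B'}\B(t_1)$ is a positive constant, independent of $T$ and $x_0$. For large $T$ this contradicts Lemma \ref{L-bulk}.
\end{proof}

\section{Optimality of the threshold}\label{S6}

The following converse shows that $\alpha$ and $\kappa$ are sharp.

\begin{theorem}\label{T-sharp}
Let $u_0$ satisfy \eqref{data} and be radially nonincreasing. Assume that $u_0$ is $C^2$ for large $|x|$ and that, as $|x|\to\infty$,
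$$
|x|^\alpha u_0(x)\to A\in(\kappa M,\infty),\qquad|\nabla\log u_0|+|D^2\log u_0|\to0 .
$$
Then there is $T$ such that the entropy solution of \eqref{R} is $C^\infty$ in $[T,\infty)\times\rn$, with $\nabla\log u$ bounded. In particular, for all $M>0$ and $A>\kappa M$, equation \eqref{R} has a positive solution in $C^\infty([0,\infty)\times\rn)$ whose datum has mass $M$ and is asymptotic to $A|x|^{-\alpha}$.
\end{theorem}

In this section, estimates on $\ue$ are understood on an arbitrary compact set of points $(t,x)$, for $\eps$ small depending on that set. The constants depend neither on the set nor on $\eps$. Since $\ue$ is radially nonincreasing and converges in $C([0,T];L^1_{loc})$, continuous upper and lower bounds for $u$ away from $x=0$ pass to $\ue$ with an arbitrarily small error.

Let $r=|x|$ and $F=|\z_\eps|=\ue^m\psi_\eps(y)$. By the strong maximum principle, $\partial_r\ue<0$ for $r,t>0$. Equations \eqref{approx} and \eqref{BC} give
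\begin{equation}\label{radial}
\partial_t\ue=-F_r-\frac{N-1}rF,\qquad F_r\le\frac{\ue}{(m-1)t}.
\end{equation}
We bound $F$ first in the tail, then in the bulk, and finally in the layer between them.

\subsection{The flux in the tail and in the bulk}

\begin{lemma}\label{L-tail2}
As $|x|\to\infty$, $|x|^\alpha u(t,x)\to A$ uniformly in $\Omega_\delta$. For all $\delta,\eta>0$ there is $T$ such that $\psi_\eps(y)\le\eta$ in $\Omega_\delta\cap\{t\ge T\}$.
\end{lemma}

\begin{proof}
The upper bound is Lemma \ref{L-tail}. Let $A'<A$. By \eqref{logeq}, the function
$$
A'\exp(-Cr_1^{-\mu-2}t)\,(r_1^2+|x|^2)^{-\alpha/2}
$$
is a subsolution of \eqref{approx} for a suitable $C$. For large $r_1$ it lies below $u_0$ at $t=0$. Given $(t,x)\in\Omega_\delta$, take $r_1$ to be a small fixed multiple of $|x|$. Since $t\le C|x|^{\mu+1}$, the lower bound follows.

Now let $(t,x)\in\Omega_\delta$ with $t\ge T$, and set $s=t\,u_0(x)^{m-1}$. On $[0,t]\times B_2(x)$, the quantities $|\log\ue-\log u_0|$, $|\nabla\log u_0|$ and $|D^2\log u_0|$ are less than some $\eta_T$, where $\eta_T\to0$ as $T\to\infty$.

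For $x_1\in B_1(x)$, compare $\log\ue$ on $[0,t]\times B_1(x_1)$ with the functions
$$
(t',x')\mapsto\log u_0(x')\pm\eta_T\big(|x'-x_1|^2+Ct'u_0(x)^{m-1}+s\big).
$$
By \eqref{logeq} there is no first contact point if $C$ is large. Hence $|\log\ue(t)-\log u_0|\le C\eta_T\min\{1,s\}$ in $B_1(x)$.

Let $\ell=\sqrt{\eta_T}\min\{1,s\}$. By the mean value theorem, $y\le C\sqrt{\eta_T}$ at some radius in $[r-\ell,r]$. Integrating the inequality in \eqref{radial} from that radius to $r$, we get $\psi_\eps(y(t,r))\le C\sqrt{\eta_T}+C\ell/s\le C\sqrt{\eta_T}$.
\end{proof}

The next bound is modeled on the radial form of the Aronson--B\'enilan estimate \cite{AB}.

\begin{lemma}\label{L-vel}
Let $\beta'>\beta$ and $\gamma=1/(2\alpha+4)$. There are $T$ and $K$ such that
$$
F\le\frac{\beta'r}t\,\ue(1+h),\qquad h=\Big(\frac{Kt^{-\alpha\beta}}{\ue}\Big)^\gamma,\qquad\text{for }t\ge T,\ r\le2R(t).
$$
\end{lemma}

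\begin{proof}
Let $g(t,u)=\beta'u(1+h)/t$, which is concave in $u$. Let $\zeta=F/r$ and $\omega=-u_r/r$; both are smooth and even in $r$. We show that $\zeta<g$.

At $r=2R(t)$ we have $u^{m-1}\le Cr/t$. So Lemma \ref{L-tail2} gives $\zeta<g$ there for $t\ge T$, with $T$ independent of $K$. At $t=T$ we have $\zeta\le L_0/((m-1)T)$ by \eqref{radial}, and $u$ is bounded below. So $\zeta<g$ at $t=T$ if $K$ is large.

Consider a first point where $\zeta=g$, and let $\mathcal D=\partial_t+rg_u\partial_r$. At this point $\mathcal D\log(\zeta/g)\ge0$. By \eqref{radial},
$$
u_t=-N\zeta-r\zeta_r,\qquad\omega_t=\zeta_{rr}+\tfrac{N+1}r\zeta_r .
$$
The last operator is the radial Laplacian in dimension $N+2$. As $\zeta-g$ has a spatial maximum and $g_{uu}\le0$, we obtain, also if $r=0$,
$$
\mathcal Du=-Ng,\qquad\mathcal D\log\omega\le-(N+2)g_u .
$$
Let $\vartheta=y\psi_\eps'(y)/\psi_\eps(y)\in[(1+y^2)^{-1},1]$. From $\zeta=u^{m-1}\omega\,\psi_\eps(y)/y$ and $y=r\omega/u$ we get
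$$
\mathcal D\log\zeta=(m-\vartheta)\mathcal D\log u+\vartheta\,\mathcal D\log\omega+(\vartheta-1)g_u .
$$
Also $\mathcal D\log g=g_t/g-Ng_u$. Consequently
$$
0\ge t\Big[\frac{g_t}g+(m-\vartheta)N\frac gu+\big(1-N+\vartheta(N+1)\big)g_u\Big].
$$
Here $tg_t/g\ge-1-\gamma\alpha\beta h$ and $tg_u=\beta'(1+h-\gamma h)$. Setting $n=N(m-1)+1+\vartheta\ge1$, we conclude that
$$
0\ge-1-\gamma\alpha\beta h+\beta'\big(n(1+h)-2\gamma h\big)\ge-1+\beta'n+\beta h/2 .
$$
This forces $h\le2/\beta$, that is, $u\ge Kt^{-\alpha\beta}/C$. Then $\psi_\eps(y)=rg/u^m\le CK^{1-m}$. For large $K$, $\vartheta$ is so close to $1$ that $\beta'n>1$, because $n=1/\beta$ when $\vartheta=1$. This is a contradiction.
\end{proof}

\subsection{The transition layer}

\begin{proof}[Proof of Theorem \ref{T-sharp}]
Let $t_1$ be large, $R=R(t_1)$ and $a=AR^{-\alpha}$. We replace $\ue$ by $a^{-1}\ue(t_1+a^{1-m}s,x)$, for $-\sqrt R\le s\le0$. This function solves the same equation, and we keep the notation $F$, $y$. Since $a^{1-m}=Ct_1/R$, the original time stays in $[(1-o(1))t_1,t_1]$. By \eqref{Rprime}, the speed of the Barenblatt front in the new units is
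$$
c_0=c_*(\kappa M/A)^{m-1}<c_* .
$$
Fix $c\in(c_0,c_*)$ and $2^{-\alpha}<k_0<k_1<1$ with $c<c_*k_0^{m-1}$. Then $\bar F(k)=c(k-k_0)$ satisfies
\begin{equation}\label{subsonic}
\sup_{k>0}\bar F(k)/k^m<1 .
\end{equation}
As in \cite{BDP}, we take the level $k$ as independent variable. Let $r(s,k)$ be the radius of the level $k$.

\smallskip
\emph{Step 1: low and high levels.} By Lemma \ref{L-tail2}, the levels $k\le k_1$ lie in some fixed $\Omega_\delta$. There $\psi_\eps(y)$ is as small as we wish for large $t_1$. In particular $F<\bar F$ at $k=k_1$.

For any fixed $\delta>0$, the levels $k\ge2$ lie in $\{r\le(1+\delta)R\}$ for large $t_1$. Lemma \ref{L-vel} with $\beta'=(1+\delta)\beta$ gives $F\le(1+2\delta)^2c_0k(1+Ck^{-\gamma})$ there. Choosing $\delta$ small, we find $k_2\ge2$, independent of $t_1$, such that $F<\bar F$ for $k\ge k_2$.

By \eqref{subsonic}, $y$ is therefore bounded for $k\notin(k_1,k_2)$. For $k\in[k_1,k_2]$ we have $r\le2R$ by Lemma \ref{L-tail2}. We also have $r\ge R/2$, by Lemma \ref{L-bulk}, monotonicity and $a=o(R^{-N})$.

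\smallskip
\emph{Step 2: an integral estimate on $[k_1,k_2]$.} Let $q=-r_k=1/(ky)$. By \eqref{radial}, $r_s=F_k-(N-1)Fq/r$. Hence
$$
q_s=-F_{kk}+(N-1)\Big(\frac{Fq}r\Big)_k,\qquad F=k^m\psi_\eps\Big(\frac1{kq}\Big),\qquad0\le Fq\le2k^{m-1}.
$$
Define $\bar q(k)$ by $k^m\psi_\eps(1/(k\bar q))=\bar F(k)$. By \eqref{subsonic}, $\bar q$, $1/\bar q$ and $\bar q'$ are bounded on $[k_1,k_2]$, uniformly in $\eps$. The flux $F$ is a decreasing function of $q$, with derivative bounded away from zero on $[\bar q/2,\bar q]$. So $\{q<\bar q\}=\{F>\bar F\}$, and $F-\bar F\ge c_1(\bar q-q)$ on this set, for some $c_1>0$.

Let $G(k)=1+k_2^2-k^2$ and $\mathcal I(s)=\int_{k_1}^{k_2}G(\bar q-q)_+\dd k\le C$. Since $\bar F$ is affine, for a.e.\ $s$
$$
\mathcal I'=\int_{\{q<\bar q\}}G\Big[(F-\bar F)_{kk}-(N-1)\Big(\frac{Fq-\bar F\bar q}r\Big)_k-(N-1)\Big(\frac{\bar F\bar q}r\Big)_k\Big]\dd k .
$$
By Step 1, $F-\bar F$ and $Fq-\bar F\bar q$ vanish at both ends of each component of $\{q<\bar q\}$. Integrating by parts twice on each component, the first term contributes at most $-2\int(F-\bar F)_+$. Integrating by parts once, the second contributes at most $C/R$. So does the third, because $|r_k|\le\bar q$ on this set.

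Thus $\mathcal I'\le-c_2\mathcal I+C/R$ on $(-\sqrt R,0)$ for some $c_2>0$. It follows that $\mathcal I(0)\le C/R$.

\smallskip
\emph{Step 3: a pointwise estimate at $s=0$.} Given $k\in[k_1,k_2]$, let $k'\ge k$ be the first level where $q\ge\bar q/2$. Then $k'\le k_2$, and $y(k')\le Y$ for a fixed constant $Y$. By Step 2, $k'-k\le C/R$, and hence $r(k)-r(k')\le C/R$. The inequality in \eqref{radial} gives $F(k)\le F(k')+C/R$. Therefore
$$
\psi(y(k))\le\psi_\eps(Y)+C/R<\psi(2Y)
$$
for large $t_1$ and small $\eps$.

\smallskip
We have bounded $y$ at all levels. Letting $\eps\to0$, $|\nabla\log u(t_1)|\le C$ in $\rn$ for all large $t_1$. For such times $u$ is a positive weak solution, with bounded gradient, of a locally uniformly parabolic equation with smooth coefficients. So it is smooth \cite[Ch.~V]{LSU}.

For the last assertion, take $u_0=A(\ell^2+|x|^2)^{-\alpha/2}$, with $\ell$ chosen so that the mass is $M$. By Lemma \ref{L-tail2}, $u(T+\cdot\,,\cdot)$ has the required properties.
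\end{proof}

\section{Transparent media}\label{S7}

Uniqueness for the Cauchy problem for \eqref{TM} is established in \cite{GMP3} for compactly supported data. We therefore state our result for the entropy solutions constructed in Lemma \ref{L-limit}.

\begin{theorem}\label{T-TM}
Assume \eqref{data}, and let $u$ be any solution of \eqref{TM} given by Lemma \ref{L-limit}. There is $\Lambda>1$ such that $u$ has a shock in $(T,\Lambda T)\times\rn$ for all large $T$.
\end{theorem}

\begin{proof}
Let $\beta_0=1/(N(m-1)+1)$ and $L=\|u(t)\|_\infty$. Lemma \ref{L-star}(ii) with $\Psi=L/2$ and $\theta\to0$ gives $1\le CL^{1-m-1/N}/t$. Hence $\|u(t)\|_\infty\le Ct^{-N\beta_0}$ and $|u^m\w|\le K_0\beta_0t^{\beta_0-1}u$ for some $K_0$.

Test the equation with nondecreasing functions of $|x|-K_0t^{\beta_0}$. With $K=K_0+1$ this gives
\begin{equation}\label{tight}
\int_{\{|x|>Kt^{\beta_0}\}}u(t)\le\int_{\{|x|>t^{\beta_0}\}}u_0\to0\qquad\text{as }t\to\infty .
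\end{equation}
Apply Lemma \ref{L-star}(ii) again at time $T$, with $L=CT^{-N\beta_0}$ and $\Psi=L\big(\eta+(2-|x|/(KT^{\beta_0}))_+\big)$. By \eqref{tight}, $u^*\le\Psi+o(L)$ for each $\eta>0$. So there is $a=a(T)>0$ with
$$
a=o(T^{-N\beta_0}),\qquad u(T)\le a\quad\text{outside }B_{2KT^{\beta_0}} .
$$
The same lemma, with $L=L_0$ and $\Psi=a/2+L_0(r-|x|)_+$ for large $r$, shows that $u^*(t,x)<a$ for $|x|$ large, uniformly on compact time intervals in $(0,\infty)$.

Suppose that $u$ has no shock in $(T,\Lambda T)\times\rn$. Let $\rho(t)=2KT^{\beta_0}+m(3a)^{m-1}(t-T)$. We claim that $u(t)\le a$ outside $B_{\rho(t)}$ for $T\le t\le\Lambda T$. The functions
$$
\bar u_n=a+a\exp\big(-n(|x|-\rho(t))\big)
$$
are strict supersolutions in $\{|x|\ge\rho(t)\}$, since the divergence of their flux is at most $m(2a)^{m-1}|\nabla\bar u_n|$.

Let the claim hold up to a time $\bar t<\Lambda T$. Lemma \ref{L-cliff} gives $u^*(\bar t,\cdot)\le a$ on $\partial B_{\rho(\bar t)}$. Hence $u^*<2a=\bar u_n$ on $\partial B_{\rho(t)}$ for a further time interval independent of $n$. Lemma \ref{L-star}(iii), on large annuli, gives $u\le\bar u_n$ during this interval. Letting $n\to\infty$, the claim extends beyond $\bar t$. It is also preserved under limits in time, so it holds up to $\Lambda T$.

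For fixed $\Lambda$ and large $T$ we have $\rho(\Lambda T)\le3KT^{\beta_0}$. Split the mass at time $\Lambda T$ at the radii $3KT^{\beta_0}$ and $K(\Lambda T)^{\beta_0}$. By the claim and \eqref{tight},
$$
M\le C\Lambda^{-N\beta_0}+Ca(\Lambda T)^{N\beta_0}+o(1)=C\Lambda^{-N\beta_0}+o(1)\qquad\text{as }T\to\infty,
$$
with $C$ independent of $\Lambda$. If $C\Lambda^{-N\beta_0}<M$, this is impossible for large $T$.
\end{proof}

\end{document}
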